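\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Vt}{V_{\sqrt{t}}}

\begin{document}

\title{Short proofs of Devyver's gradient estimates for the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devyver proved a Gaussian bound for the gradient of the heat kernel on manifolds with one conical end of non-negative Ricci curvature, provided the dimension exceeds $8$ and the end is not Euclidean. We obtain this bound from an ordinary differential inequality and the maximum principle, in every dimension $n\geq 3$ and with the Euclidean end included. We also give short proofs of the two general theorems from which he deduced it.
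\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

Let $p_t(x,y)$ be the heat kernel of a complete manifold $M$, and let $V(x,r)$ be the volume of the ball $B(x,r)$. When $\Ric\geq0$, the work of Li and Yau \cite{LY} gives
\begin{equation}\label{G}\tag{$G$}
|\nabla_xp_t(x,y)|\lesssim \frac{1}{\sqrt t\,V(x,\sqrt t)}\,e^{-c\,d^2(x,y)/t},\qquad t>0,\ x,y\in M.
\end{equation}
Negative curvature on a compact set is enough to destroy this estimate: it fails on the connected sum of two Euclidean spaces \cite{CCH}. Devyver \cite{D} found a criterion for \eqref{G} in terms of the integrability of $L^2$ harmonic $1$-forms. His headline result \cite[Theorem 1.1]{D} is the following theorem, under the two further assumptions that $n>8$ and that $X$ is not the round sphere.

\begin{Thm}\label{main}
Let $M$ be a complete, connected Riemannian manifold of dimension $n\geq3$. Suppose that the complement of a compact subset of $M$ is isometric to
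$$\big((r_0,\infty)\times X,\ dr^2+r^2\bar g\big),$$
where $(X,\bar g)$ is compact and connected and $\Ric_X\geq(n-2)\bar g$. Then \eqref{G} holds.
\end{Thm}

Our proof, in Section \ref{sec:cone}, deals only with functions and can be read on its own. The case $X=S^{n-1}$ answers \cite[Problem 1.25]{D}. In \cite{D}, Theorem \ref{main} is deduced from two general theorems, which go well beyond cones. We state them in Section \ref{sec:results} and reprove them too.

\subsection{Preliminaries}\label{sec:prelim}

Throughout, $M$ is complete, connected and non-compact. It carries a measure $\mu$ with a smooth positive density, which is the Riemannian measure in Theorem \ref{main}. The associated non-negative Laplacians on functions and on $1$-forms are $\Delta$ and $\vec\Delta=\nabla^*\nabla+\Ric_\mu$. We write $a\lesssim b$ for $a\leq Cb$, and $a\simeq b$ for a two-sided bound. The positive constants $c$ and $C$ may change from line to line, and $q'$ is the exponent conjugate to $q$.

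Fix $x_0\in M$ and put $V_r=V(x_0,r)$. The general theorems involve the following conditions, for all $x,y\in M$ and $r,t>0$:
\begin{gather}
V(x,2r)\lesssim V(x,r),\label{VD}\tag{$V\!D$}\\
V(x,r)\simeq V_r,\label{VU}\tag{$V\!U$}\\
V_r\gtrsim r^\kappa\quad\text{if } r\geq1,\label{VL}\tag{$V\!L_\kappa$}\\
p_t(x,y)\lesssim V(x,\sqrt t)^{-1}e^{-c\,d^2(x,y)/t}.\label{UE}\tag{$U\!E$}
\end{gather}

A \emph{generalised Schr\"odinger operator} is an operator $\cL=\nabla^*\nabla+\cR_+-\cR_-$ on a Riemannian vector bundle with a metric connection. Here $\cR_\pm$ are the positive and negative parts of a locally bounded field of symmetric endomorphisms. As in \cite{D}, $\cL$ is always assumed non-negative, and we use its Friedrichs extension. We write $\cN=\Ker_{L^2}(\cL)$, and $\Pi$ for the orthogonal projection onto $\cN$. The assumption on $\cR_-$ is that $\Delta$ has a minimal positive Green function $G(x,y)$ and that, for some compact set $K_0$,
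\begin{equation}\label{K}\tag{$K$}
\sup_{x\in M}\int_{M\setminus K_0}G(x,y)\,\|\cR_-(y)\|\,d\mu(y)<1.
\end{equation}
Following \cite{CDS,D}, we set
$$\cW=\mathbf 1_{K_0}\cR_-,\qquad \cH=\cL+\cW.$$
The potential $\cW$ is bounded, non-negative and compactly supported, so $\cH$ is non-negative and self-adjoint on the domain of $\cL$.

Besides textbook material, we use two known heat kernel estimates. Neither concerns gradients or $L^2$ kernels.

\smallskip

(A) Under \eqref{VD}, \eqref{UE} and \eqref{K}, the kernel of $e^{-t\cH}$ satisfies the same upper bound as in \eqref{UE}; see \cite[Proposition 2.3]{CDS}. This is also the starting point of \cite{D}. We only need its consequence under \eqref{VU}:
\begin{equation}\label{H}
\|e^{-t\cH}\|_{r\to s}\lesssim \Vt^{-(\frac1r-\frac1s)},\qquad 1\leq r\leq s\leq\infty,\ t>0.
\end{equation}

(B) A manifold with one conical end satisfies $V(x,r)\simeq r^n$ and the scale-invariant Poincar\'e inequality, whatever the curvature of $X$; see \cite[Theorem 5.2]{GSC} and \cite[Section 2]{C1}. By \cite{SC} and \cite{Da}, it follows that for all $t>0$ and $x,y\in M$,
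\begin{equation}\label{LY}
\begin{gathered}
t^{-n/2}e^{-C\,d^2(x,y)/t}\lesssim p_t(x,y)\lesssim t^{-n/2}e^{-c\,d^2(x,y)/t},\\
|\partial_tp_t(x,y)|\lesssim t^{-1-n/2}e^{-c\,d^2(x,y)/t}.
\end{gathered}
\end{equation}

\begin{Rem}
The bound \eqref{H} also follows from a classical argument (see \cite{Si}). Choose $\theta>1$ so that $\theta\cR_-$ still satisfies \eqref{K}. Semigroup domination, H\"older's inequality in the Feynman--Kac formula and Khasminskii's lemma give $|e^{-t\cH}f|^{\theta'}\lesssim e^{-t\Delta}|f|^{\theta'}$. This yields \eqref{H} for $r\geq\theta'$. Duality and interpolation extend it to $\frac1r-\frac1s\leq\frac1{\theta'}$, and the semigroup property gives the remaining cases.
\end{Rem}

\subsection{The general results}\label{sec:results}

For $\kappa>8$, the next statement is \cite[Theorem 1.7 and Corollary 1.9]{D}.

\begin{Thm}\label{pi_heat}
Suppose that \eqref{VD}, \eqref{VU}, \eqref{UE} and \eqref{VL} hold, with $\kappa>4$. Let $\cL$ be a generalised Schr\"odinger operator satisfying \eqref{K}, and suppose that $\cN\subset L^q$ for some $q\in[1,2)$. Then
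\begin{equation}\label{decay}
\|e^{-t\cL}(I-\Pi)\|_{r\to s}\lesssim \Vt^{-(\frac1r-\frac1s)},\qquad q\leq r\leq s\leq q',\ t>0,
\end{equation}
and $e^{-t\cL}$ is uniformly bounded on $L^p$ for $q\leq p\leq q'$. If $q=1$, the kernel $k_t$ of $e^{-t\cL}(I-\Pi)$ satisfies $\|k_t(x,y)\|\lesssim \Vt^{-1}$ almost everywhere, hence also on the diagonal when $k_t$ is continuous.
\end{Thm}

The resulting criterion for gradient estimates contains \cite[Theorem 1.11]{D}.

\begin{Thm}\label{gradient}
Suppose that the assumptions of Theorem \ref{pi_heat} hold for $\cL=\vec\Delta$. Then
\begin{equation}\label{Grs}
\|\nabla e^{-t\Delta}\|_{r\to s}\lesssim t^{-1/2}\,\Vt^{-(\frac1r-\frac1s)},\qquad 1\leq r\leq s\leq q',\ t>0.
\end{equation}
If $q=1$, then \eqref{G} holds.
\end{Thm}

\subsection{Comparison with existing proofs in the literature}

The proof of Theorem \ref{pi_heat} in \cite{D} extends the method of Coulhon, Devyver and Sikora \cite{CDS}. It replaces $\cL$ by $\cL+\alpha\Pi$ and studies the operators $(\cH+\lambda)^{-1}(\cW-\alpha\Pi)$ on $L^s$. Their compactness, their continuity down to $\lambda=0$ and a uniform bound on their spectral radii lead to resolvent estimates, which are then iterated. Boundedness on $L^p$ takes a separate argument with the wave equation. Theorem \ref{gradient} follows by a Phragm\'en--Lindel\"of argument. To reach Theorem \ref{main}, one must further show that $L^2$ harmonic $1$-forms are integrable. This uses an exact sequence in $L^2$ cohomology, eigenfunction expansions on the cone and Obata's rigidity theorem. Our proof of Theorem \ref{main} needs none of these steps, and our proof of Theorem \ref{pi_heat} needs a single compact operator on $L^2$ and no resolvent estimates.

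Kr\"oncke and Petersen \cite{KP} proved \eqref{decay} for $1<r\leq s<\infty$ on asymptotically locally Euclidean manifolds, when the elements of $\cN$ decay at rate $n$. They also report that the published version of \cite{D} treats lower dimensions. We have not seen that version, and we claim no novelty for the range of $\kappa$. Our references are to the preprint of March 2018.

Another approach to \eqref{G} goes through harmonic functions. Coulhon, Jiang, Koskela and Sikora \cite{CJKS} proved that under \eqref{VD} and \eqref{UE}, the estimate \eqref{G} is equivalent to a scale-invariant Lipschitz estimate for harmonic functions on all balls. Carron \cite{C1,C2} studied H\"older and Lipschitz estimates of this kind under quadratic curvature decay, with applications to conical ends. These papers are the closest to Section \ref{sec:cone}. We owe to \cite{CJKS} the idea of treating $p_t$ as a solution of a Poisson equation. We do not need their equivalence, because we estimate such solutions directly, and only on one compact set. For recent work on the related Riesz transform and Li--Yau inequalities, see the preprints \cite{He,LYD}. We have not examined these in full, and we make no claim of priority for the case $X=S^{n-1}$.

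\subsection{Strategy for the proofs}

For Theorem \ref{main}, Bernstein's maximum principle argument works wherever $\Ric\geq0$. So it suffices to bound the gradient on a compact core. We do this with a differential inequality, in the manner of Carleman, for the $L^2$ oscillation of a function on $\{r\}\times X$. Since $\lambda_1(X)\geq n-1$, energy in the core forces this oscillation to grow at least linearly in $r$.

For Theorem \ref{pi_heat}, the Fredholm alternative gives $\|\cW u\|_2\lesssim\|\cL u\|_2$ modulo $\cN$. Estimates modulo the kernel are familiar on asymptotically Euclidean manifolds \cite{Ba,DK}. We use this one twice. As in Nash's method \cite{N}, it turns an $L^q$ bound for a solution into $L^2$ decay. Through Duhamel's formula, it turns the $L^2$ decay back into an $L^q$ bound, with a constant that is small at large times. The two estimates therefore close.

\subsection{Plan of the paper}

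Theorems \ref{pi_heat} and \ref{gradient} are proved in Sections \ref{sec:pi} and \ref{sec:grad}, from (A). Theorem \ref{main} is proved in Section \ref{sec:cone}, from (B).

\section{Proof of Theorem \ref{pi_heat}}\label{sec:pi}

We work under the assumptions of the theorem, and put $\beta=\frac1q-\frac12>0$.

\begin{Lem}\label{fredholm}
The space $\cN$ is finite-dimensional and contained in $L^q\cap L^\infty$. There is a projection $S$ onto $\cN$, bounded from each of $L^q$ and $L^2$ into $L^q\cap L^2$, such that for all $u$ in the domain of $\cL$,
\begin{equation}\label{key}
\|\cW(u-Su)\|_2\lesssim\|\cL u\|_2.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{H} with $(r,s)=(2,\infty)$, we have $\|\cW e^{-t\cH}\|_{2\to2}\lesssim(1+t)^{-\kappa/4}$. For $t>0$ the operator $\cW e^{-t\cH}$ is compact on $L^2$, by local elliptic regularity and Rellich's theorem. Since $\kappa>4$, the integral
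$$A=\int_0^\infty\cW e^{-t\cH}\,dt$$
converges in norm and defines a compact operator. On the domain of $\cL$ we have $A\cH=\cW$, and therefore
\begin{equation}\label{factor}
(I-A)\cH=\cL,\qquad (I-A)\cW=A\cL.
\end{equation}

We claim that $\cW$ maps $\cN$ bijectively onto $\Ker(I-A)$. It maps into this space by \eqref{factor}. It is injective on $\cN$, because it agrees there with $\cH$, and $\cH$ is injective by \eqref{H}. Finally, suppose that $g=Ag$. Then $g$ is supported in $K_0$, so $g\in L^1\cap L^2$. By \eqref{H}, the integral $\omega=\int_0^\infty e^{-t\cH}g\,dt$ converges in $L^2$, and $\cH\omega=g$. Now \eqref{factor} gives $\cL\omega=0$, so $g=\cW\omega$. This proves the claim.

By the Fredholm alternative, $\Ker(I-A)=\cW\cN$ is finite-dimensional, and $I-A$ is bounded below on its orthogonal complement. Hence
$$\mathrm{dist}_{L^2}(\cW u,\cW\cN)\lesssim\|(I-A)\cW u\|_2=\|A\cL u\|_2\lesssim\|\cL u\|_2.$$
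Choose a basis $(\omega_i)$ of $\cN$ for which $(\cW\omega_i)$ is orthonormal, and set
$$Su=\sum_i\langle u,\cW^2\omega_i\rangle\,\omega_i.$$
Then $\cW Su$ is the orthogonal projection of $\cW u$ onto $\cW\cN$, which proves \eqref{key}.

Each $\omega\in\cN$ is locally bounded by elliptic regularity, so $\cH\omega=\cW\omega$ is bounded. By \eqref{H},
$$\omega=e^{-\cH}\omega+\int_0^1e^{-t\cH}\cW\omega\,dt\in L^\infty.$$
Thus $\omega_i\in L^q\cap L^\infty$ and $\cW^2\omega_i\in L^2\cap L^{q'}$, which gives the bounds on $S$.
\end{proof}

In particular, $\Pi$ is bounded on $L^p$ for $q\leq p\leq q'$. Take $f\in L^2\cap L^q$ with $\|f\|_q\leq1$, and define
$$u(t)=e^{-t\cL}(I-\Pi)f,\qquad v(t)=u(t)-Su(t),\qquad m(t)=\sup_{0\leq\tau\leq t}\|u(\tau)\|_q.$$
No constant below depends on $f$. Since $\cW$ is bounded on $L^q$, the Dyson series for $e^{-t(\cH-\cW)}$ gives the crude bound
\begin{equation}\label{crude}
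m(t)\leq Ce^{Ct}.
\end{equation}
We have $u=(I-\Pi)v$, so $\|u\|_2\leq\|v\|_2$ and $\|u\|_q\simeq\|v\|_q$. We also have $\cH v=\cL u+\cW v$. Hence \eqref{key} and the spectral theorem give
\begin{equation}\label{small}
\|\cH v(t)\|_2+\|\cW v(t)\|_2\lesssim\|\cL u(t)\|_2\leq t^{-1}\|u(t/2)\|_2.
\end{equation}

\medskip
\noindent CLAIM 1: \emph{$\|u(t)\|_2\lesssim \Vt^{-\beta}\,m(t)$ for all $t>0$.}

\begin{proof}[Proof of Claim 1]
For $\varepsilon\in(0,1)$, write
$$v(t)=e^{-\varepsilon t\cH}v(t)+\int_0^{\varepsilon t}e^{-\tau\cH}\cH v(t)\,d\tau.$$
By \eqref{H} and \eqref{small},
$$\|u(t)\|_2\leq C\,V_{\sqrt{\varepsilon t}}^{-\beta}\,m(t)+C\varepsilon\,\|u(t/2)\|_2.$$
Let $a(t)=\Vt^\beta\|u(t)\|_2$. By \eqref{VD}, a small enough fixed $\varepsilon$ gives
$$a(t)\leq Cm(t)+\tfrac12\,a(t/2).$$
The function $a$ is bounded on $(0,t]$, and $m$ is non-decreasing. Taking the supremum over $(0,t]$ therefore gives $a(t)\leq2Cm(t)$.
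\end{proof}

\noindent CLAIM 2: \emph{$m(t)\lesssim1$ for all $t>0$.}

\begin{proof}[Proof of Claim 2]
Since $\partial_tv=-(I-S)\cL u$, we have
$$\partial_tv+\cH v=\cW v+S\cL u.$$
The section $\cW v$ is supported in $K_0$, so $\|\cW v\|_q\lesssim\|\cW v\|_2$. Also, $S$ is bounded from $L^2$ to $L^q$. By \eqref{small}, Claim 1 and \eqref{VL}, for $t\geq1$,
$$\|\cW v(t)+S\cL u(t)\|_q\lesssim t^{-1}\|u(t/2)\|_2\lesssim t^{-1-\kappa\beta/2}\,m(t).$$
The semigroup $e^{-t\cH}$ is uniformly bounded on $L^q$. So Duhamel's formula, started at a time $T\geq1$, gives
$$m(t)\leq Cm(T)+CT^{-\kappa\beta/2}\,m(t),\qquad t\geq T,$$
with $C$ independent of $T$. Fix $T$ so that $CT^{-\kappa\beta/2}\leq\frac12$. Then $m(t)\leq 2Cm(T)$, and \eqref{crude} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pi_heat}]
The two claims give \eqref{decay} for $(r,s)=(q,q)$ and $(q,2)$. Duality gives it for $(q',q')$ and $(2,q')$, and composition then gives it for $(q,q')$. The remaining pairs follow by interpolation. The bound for $e^{-t\cL}$ follows from $e^{-t\cL}=e^{-t\cL}(I-\Pi)+\Pi$. The bound for $k_t$ is the case $(r,s)=(1,\infty)$.
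\end{proof}

\section{Proof of Theorem \ref{gradient}}\label{sec:grad}

The first step is taken from \cite{D}. On a complete manifold, $d$ intertwines the heat semigroups on functions and on $1$-forms. Moreover, $de^{-t\Delta}f$ is orthogonal to the $L^2$ harmonic forms for every $f\in L^2$. Thus
$$de^{-2t\Delta}=e^{-t\vec\Delta}(I-\Pi)\,de^{-t\Delta}.$$
Since $\|de^{-t\Delta}\|_{2\to2}\leq t^{-1/2}$, Theorem \ref{pi_heat} gives
\begin{equation}\label{2q}
\|\nabla e^{-t\Delta}\|_{2\to q'}\lesssim t^{-1/2}\,\Vt^{-\beta},\qquad\beta=\tfrac1q-\tfrac12.
\end{equation}
We localise this bound by finite propagation speed, following Cheeger, Gromov and Taylor \cite{CGT}. Dungey \cite{Du} used the same tool for gradients of heat kernels.

\begin{Lem}\label{tail}
For all $y\in M$, $t>0$ and integers $k\geq0$,
$$\|\nabla p_{2t}(\cdot,y)\|_{L^{q'}(M\setminus B(y,k\sqrt t))}\lesssim t^{-1/2}\,\Vt^{-1/q}\,e^{-ck^2}.$$
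\end{Lem}

\begin{proof}
Write $p_t(\cdot,y)=g_0+g_1$, where $g_0$ is the restriction of $p_t(\cdot,y)$ to $B(y,k\sqrt t/2)$. By \eqref{UE},
$$\|g_0\|_2\lesssim \Vt^{-1/2},\qquad\|g_1\|_2\lesssim \Vt^{-1/2}e^{-ck^2}.$$
We have $p_{2t}(\cdot,y)=e^{-t\Delta}g_0+e^{-t\Delta}g_1$, and \eqref{2q} takes care of the second term. For the first term we may assume $k\geq1$.

Fix a smooth even function $\chi$, equal to $0$ on $[-\frac18,\frac18]$ and to $1$ outside $[-\frac14,\frac14]$. Set
$$F_k(\lambda)=\frac1{\sqrt{4\pi}}\int_{\mathbb R}\chi(\sigma/k)\,e^{-\sigma^2/4}\cos(\sigma\lambda)\,d\sigma.$$
Without the cut-off, this expression would equal $e^{-\lambda^2}$. By finite propagation speed for the wave equation, $e^{-t\Delta}g_0$ and $F_k(\sqrt{t\Delta})g_0$ therefore agree wherever $d(\cdot,y)>\frac34k\sqrt t$.

For each integer $N\geq 1$, integration by parts gives $(1+\lambda^2)^N|F_k(\lambda)|\lesssim e^{-ck^2}$. For $N$ large, \eqref{2q} and \eqref{VD} give
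$$\|\nabla(I+t\Delta)^{-N}\|_{2\to q'}\lesssim\int_0^\infty\sigma^{N-1}e^{-\sigma}\|\nabla e^{-\sigma t\Delta}\|_{2\to q'}\,d\sigma\lesssim t^{-1/2}\,\Vt^{-\beta}.$$
By the spectral theorem, $\|\nabla F_k(\sqrt{t\Delta})g_0\|_{q'}\lesssim t^{-1/2}\,\Vt^{-\beta}e^{-ck^2}\|g_0\|_2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
The annulus $\{k\sqrt t\leq d(\cdot,y)<(k+1)\sqrt t\}$ has measure at most $C(k+1)^C\,\Vt$. Apply H\"older's inequality and Lemma \ref{tail} on each annulus, sum over $k$, and replace $2t$ by $t$. For some $\delta>0$ we obtain
\begin{equation}\label{weighted}
\big\|e^{\delta d^2(\cdot,y)/t}\,\nabla p_t(\cdot,y)\big\|_s\lesssim t^{-1/2}\,\Vt^{-(1-\frac1s)},\qquad1\leq s\leq q'.
\end{equation}
If $q=1$, the case $s=\infty$ is \eqref{G}, which in turn gives \eqref{Grs} for $s=\infty$.

Now let $s<\infty$. Minkowski's inequality and \eqref{weighted} give \eqref{Grs} for $r=1$. By H\"older's inequality,
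$$|\nabla e^{-t\Delta}f(x)|^s\lesssim \Vt^{s-1}\int_M\big|e^{\delta d^2(x,y)/t}\,\nabla_xp_t(x,y)\big|^s\,|f(y)|^s\,d\mu(y).$$
Integrating in $x$ and using \eqref{weighted} gives \eqref{Grs} for $r=s$. Interpolation in $r$ completes the proof.
\end{proof}

\section{Manifolds with one conical end}\label{sec:cone}

Let $M$ be as in Theorem \ref{main}. After rescaling the metric, we may assume $r_0<\frac12$. For $R\geq\frac12$, let $M_R$ be the compact connected domain bounded by $\{R\}\times X$. On the end,
$$\Delta=-\partial_r^2-\frac{n-1}{r}\,\partial_r+\frac1{r^2}\,\Delta_X.$$
The curvature assumption has two consequences. First, $\Ric\geq0$ on the end. Second, by Lichnerowicz's theorem, $\Delta_X\geq n-1$ on functions of mean zero; here we use that $X$ is connected.

The manifold $M$ has bounded geometry. So the interior estimates for the Poisson equation \cite[Chapters 8 and 9]{GT} give, for smooth $u$, all $x\in M$ and $0<R\leq2$,
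\begin{equation}\label{local}
|\nabla u(x)|\lesssim R^{-1}\sup_{B(x,R)}|u|+R\sup_{B(x,R)}|\Delta u|.
\end{equation}
The main step is to show that, on the core, this estimate persists at large scales.

\begin{Lem}\label{core}
For all $R\geq2$ and $u\in C^\infty(M_R)$,
$$\sup_{M_{1/2}}|\nabla u|\lesssim R^{-1}\sup_{M_R}|u|+R\sup_{M_R}|\Delta u|.$$
\end{Lem}

\begin{proof}
By homogeneity, we may assume that $|u|\leq R$ and $|\Delta u|\leq1/R$ on $M_R$. We must show that $|\nabla u|\lesssim1$ on $M_{1/2}$.

Normalise the measure of $X$ to have mass one, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(X)$. For $1\leq r\leq R$, let $\bar u(r)$ be the mean of $u(r,\cdot)$, and put
$$w(r)=u(r,\cdot)-\bar u(r),\qquad h(r)=\|w(r)\|.$$
Removing the mean is an orthogonal projection, and it commutes with $\partial_r$ and $\Delta_X$. Hence $h\leq R$ and
$$\Big\|w''+\frac{n-1}{r}\,w'-\frac1{r^2}\,\Delta_Xw\Big\|\leq\frac1R.$$
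Where $h>0$, we have $hh'=\langle w,w'\rangle$, and $hh''\geq\langle w,w''\rangle$ by the Cauchy--Schwarz inequality. Also, $\langle w,\Delta_Xw\rangle\geq(n-1)h^2$. Taking the scalar product with $w/h$, we get
$$h''+\frac{n-1}{r}\,h'-\frac{n-1}{r^2}\,h\geq-\frac1R.$$
The left-hand side is a derivative. Thus, where $h>0$,
\begin{equation}\label{ode}
\psi'\geq-\frac1R,\qquad\text{with}\quad\psi=h'+\frac{n-1}{r}\,h=r^{1-n}(r^{n-1}h)'.
\end{equation}

We claim that
\begin{equation}\label{flux}
J:=\langle w(1),w'(1)\rangle\leq(2n+1)^2.
\end{equation}
We may assume $J>0$. Then $h(1)$ and $h'(1)$ are positive, and $J=h(1)h'(1)\leq\psi(1)^2$. So we may also assume $\psi(1)>1$. By \eqref{ode}, as long as $h$ stays positive we have $\psi\geq\psi(1)-1>0$, so that $r^{n-1}h$ increases. Hence $h$ stays positive on all of $[1,R]$. Integrating $(r^{n-1}h)'=r^{n-1}\psi$ gives
$$R^n\geq R^{n-1}h(R)\geq(\psi(1)-1)\,\frac{R^n-1}{n}.$$
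Since $R\geq2$, we get $\psi(1)\leq2n+1$, which proves \eqref{flux}.

Let $u_0=u-\bar u(1)$ and $E=\int_{M_1}|\nabla u|^2$. The function $u_0$ has mean zero on $\partial M_1$, so the Poincar\'e inequality on the fixed domain $M_1$ gives $\|u_0\|_{L^2(M_1)}\lesssim\sqrt E$. By Green's formula and \eqref{flux},
$$E=\mathrm{Vol}(X)\,J+\int_{M_1}u_0\,\Delta u\leq C+C\sqrt E.$$
Thus $E\lesssim1$. The interior elliptic estimate on $M_1$ now gives
\[
\sup_{M_{1/2}}|\nabla u|\lesssim\|u_0\|_{L^2(M_1)}+\sup_{M_1}|\Delta u|\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $y\in M$ and $t>0$; no constant below depends on them. Let $u(x,\tau)=p_{t+\tau}(x,y)$ for $0\leq\tau\leq t$. By \eqref{LY} and the inequality $d^2(z,y)\geq\frac12d^2(x,y)-d^2(x,z)$,
\begin{equation}\label{data}
|u(z,\tau)|+t\,|\Delta u(z,\tau)|\lesssim t^{-n/2}e^{-c\,d^2(x,y)/t}\qquad\text{whenever } d(x,z)\lesssim\sqrt t.
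\end{equation}
For $t\leq4$, the estimate \eqref{G} follows from \eqref{local} with $R=\sqrt t$.

Let $t>4$, and consider Bernstein's function
$$\Phi=u^2+2\tau|\nabla u|^2.$$
It is bounded on $M\times[0,t]$, by \eqref{local}. On the end, Bochner's formula gives
$$(\partial_\tau+\Delta)\Phi=-4\tau\big(|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\big)\leq0.$$
The domain $M_{\sqrt t}$ has diameter at most $C\sqrt t$. So \eqref{data} and Lemma \ref{core}, with $R=\sqrt t$, show that
$$\Phi(x,\tau)\lesssim t^{-n}e^{-c\,d^2(x,y)/t}\qquad\text{on}\quad Z=(M_{1/2}\times[0,t])\cup(M\times\{0\}).$$
By the lower bound in \eqref{LY}, we can choose a constant $\Lambda\geq1$, and then a constant $C_0$, such that
$$\Psi(x,\tau):=\Phi(x,\tau)-C_0\,t^{-n/2}p_{\Lambda t+\tau}(x,y)\leq0\qquad\text{on } Z.$$

On $\{r\geq\frac12\}\times[0,t]$, the function $\Psi$ is a bounded subsolution of the heat equation, and $r^2+2n\tau$ is a solution. For $\varepsilon>0$, the subsolution $\Psi-\varepsilon(r^2+2n\tau)$ is negative when $\tau=0$, when $r=\frac12$, and when $r$ is large. By the maximum principle it is non-positive. Letting $\varepsilon\to0$, we conclude that $\Psi\leq0$ on $M\times[0,t]$. At $\tau=t$, this gives
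$$2t\,|\nabla_xp_{2t}(x,y)|^2\leq C_0\,t^{-n/2}p_{(\Lambda+1)t}(x,y)\lesssim t^{-n}e^{-c\,d^2(x,y)/t}.$$
This is \eqref{G} at all times greater than $8$. At the remaining times, between $4$ and $8$, \eqref{G} follows from \eqref{data} and \eqref{local} with $R=2$.
\end{proof}

\end{document}
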